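\documentclass[pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\bv}{{\bf v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lim}{\limsup_{n,R}}

\begin{document}

\title{Least action for rare jets and dipoles in the barotropic quasi-geostrophic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the least action needed to create a large-scale flow in the stochastically forced barotropic quasi-geostrophic and two-dimensional Navier-Stokes equations, out of equilibrium. Laurie and Bouchet found an explicit critical point of the action that stays among zonal flows, and predicted that rare transitions follow it. We prove that this path is optimal when the jet is the mode in which the noise creates energy most cheaply, and we give explicit conditions under which it is not. In the inertial limit with a hyperviscosity of high order, we determine the least action of the vortex dipole on a square and of a zonal jet on a long rectangle. It converges to the energy of the flow times the lowest cost per unit energy over all Fourier modes. This value is reached by building a flow at the forcing scale and then releasing an inverse cascade at vanishing cost. We also obtain bounds at finite aspect ratio and on the beta-plane, and we show that with any viscosity the zonal path fails when the jet is weakly forced.
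\end{abstract}

\maketitle

\section{Introduction}

The jets and large vortices of geophysical flows persist for a great many turnover times, and then occasionally reorganize. Random switches between jets and dipoles occur in two-dimensional turbulence~\cite{BS}, and switches between different numbers of jets occur in barotropic turbulence~\cite{BRS,SRB}. In realistic models such events are too rare to be sampled directly. Large deviation theory replaces sampling by a variational problem: for weak noise, the probability of an event is governed by the least action of the paths that produce it~\cite{FW}.

Laurie and Bouchet~\cite{LB} applied a minimum action method to this problem for the barotropic quasi-geostrophic equations. Their main non-equilibrium example is a transition between two zonal flows. The nonlinear terms vanish on zonal flows, so the action has an explicit zonal critical point, whose shape does not depend on the noise spectrum. They pointed out that this path need not be a minimizer. They found numerically that it is a local minimizer in one example, and predicted that transitions remain zonal.

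The least action from rest, or quasi-potential, is known explicitly when noise and dissipation are in an equilibrium relation. It is then a conserved quantity of the inviscid dynamics~\cite{BLZ,BCF}. Out of equilibrium it has been proved to be the rate function of the stationary measure of the Navier-Stokes equations~\cite{BC,Ma}, and there are extensions to vanishing noise correlation and to multiplicative noise~\cite{CP,BFZ}. What is known about its value for coloured noise comes mostly from computation. Examples are the transition paths of plane Poiseuille flow~\cite{WYE}, and the symmetry breaking of instantons for extreme vorticity and strain in three dimensions~\cite{SGMG}. We know of no earlier determination of the non-equilibrium quasi-potential of these models in a regime where the nonlinearity changes its leading order.

We give such a determination here. Let $C(s)$ be the noise variance of the vorticity modes with $|k|^2=s$. Against linear friction, the noise can build energy in these modes at a cost $w(s)=2s/C(s)$ per unit energy. The zonal path to the jet $\sin my$ of energy $E$ therefore costs $w(m^2)E$. We show that in the inertial limit, with scale-selective dissipation, the true cost is
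\[
E\,\min_s w(s).
\]
This holds for the dipole on a square (Theorem~\ref{th:dipole}), and on a long rectangle for jets whose scale is at least the forcing scale (Corollary~\ref{co:long}). At finite aspect ratio we obtain explicit bounds for jets, some of which hold on the beta-plane (Theorem~\ref{th:jet}). Theorem~\ref{th:visc} covers ordinary viscosity.

The difficulty is to construct nonlinear paths whose action stays small as the Reynolds number diverges. The known controllability theorems do not provide this. Those of Agrachev and Sarychev~\cite{AS} hold at fixed viscosity. Shnirelman~\cite{Sh} connects parallel flows of equal energy and momentum by small forces, but the forces are small only in a weaker norm, and the duration is not bounded. We combine three known ideas instead. The first is that dissipation lowers the ratio of enstrophy to energy~\cite{Fj,FS}. The second is the theorem of Elgindi, Hu and \v{S}ver\'ak~\cite{EHS} that Euler flows with finitely many Fourier modes are parallel flows or eigenfunctions of the Laplacian. They used it to show that partially damped flows approach such states, and suggested that generic flows first approach the lowest modes. The third is control on a growing set of modes over shrinking time intervals~\cite{LR,Xi}. Our new step is a feedback that carries the flow past each intermediate eigenfunction at a small cost, uniformly in the Reynolds number and with no stability analysis.

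Section~\ref{sec:model} introduces the model and its action. Section~\ref{sec:lower} derives a lower bound from the equilibrium theory. Section~\ref{sec:paths} constructs the nonlinear paths. Section~\ref{sec:results} applies them to dipoles, to jets, and to the transition studied in~\cite{LB}. We conclude in section~\ref{sec:concl}.

\section{The barotropic quasi-geostrophic equations and their action}
\label{sec:model}

The model of~\cite{LB} is posed on the periodic domain $[0,2\pi\delta)\times[0,2\pi)$, with friction $\alpha$ and hyperviscosity $\nu(-\Delta)^n$. We measure time in units of $1/\alpha$ and put $R=1/\alpha$ and $\Lambda=(\alpha/\nu)^{1/n}$. A realization $f$ of the force then drives the mean-zero vorticity through
\begin{equation}\label{eq:model}
\partial_t\omega+R\,\bv\cdot\nabla(\omega+h)=-\gamma(-\Delta)\omega+f,\qquad
\gamma(s)=1+(s/\Lambda)^n .
\end{equation}
Here $\omega=\Delta\psi$ and $\bv={\bf e}_z\times\nabla\psi$. The topography $h(y)$ is either smooth and periodic or equal to $\beta y$.

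We use orthonormal Fourier modes, write $s=|k|^2$ inside sums over wave vectors, and call the modes with a given $s$ a \emph{shell}. The norm $\|\cdot\|$ is that of $L^2$. The energy and the enstrophy are
\[
E=\sum_k e_k,\qquad Z=\sum_k s\,e_k=\tfrac12\|\omega\|^2,\qquad\text{where}\quad e_k=\frac{|\omega_k|^2}{2s}.
\]
The noise is isotropic, with a positive and bounded spectrum $C(s)$. We assume that
\[
C(s)\ge c_0\exp(-c_1s^p)\quad\text{for } s\ge1,\qquad 0<p<n,
\]
with positive constants $c_0$ and $c_1$. Power laws are allowed for every integer $n\ge1$, and the Gaussian spectrum of~\cite{LB} is allowed for $n\ge2$.

\subsection{The action and the quasi-potential}

Up to a factor $\alpha$, the action of~\cite{LB} is
\[
\cA=\frac12\int_0^T\sum_k\frac{|f_k|^2}{C(s)}\,dt .
\]
A force of finite action is square integrable. The standard two-dimensional theory then gives a unique solution for initial vorticity in $L^2$. It is continuous in $L^2$, is square integrable in time with values in $H^n$, and satisfies the energy and enstrophy balances. The same is true when $f$ is a bounded linear feedback on finitely many modes. We call such solutions \emph{paths}.

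The quasi-potential $V(\omega)$ is the infimum of $\cA$ over paths of any duration from rest to $\omega$. For $h=\beta y$ it is invariant under translations.

We write $\Lim$ for $\limsup_{n\to\infty}\limsup_{R\to\infty}$, with all other parameters fixed. The inner limit is the inertial limit $\alpha\to0$. The outer one makes the dissipation selective: $\gamma(s)\to1$ for $s<\Lambda$, and $\gamma(s)\to\infty$ for $s>\Lambda$. When $h=0$, rescaling~\eqref{eq:model} gives
\begin{equation}\label{eq:scaling}
V_R(\lambda\omega)=\lambda^2V_{\lambda R}(\omega),
\end{equation}
so that $R\to\infty$ also describes events of large amplitude at fixed friction and viscosity.

\subsection{The zonal path}

Define the costs per unit energy
\[
w(s)=\frac{2s}{C(s)},\qquad W(s)=\gamma(s)w(s),
\]
and let $w_*$ be the minimum of $w$ over the eigenvalues of $-\Delta$. On zonal flows~\eqref{eq:model} is linear. Among zonal paths with given end points, the action is minimized by the path found in~\cite{LB}, and the minimum is
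\begin{equation}\label{eq:linear}
\sum_k\frac{W(s)}{2s}\,\frac{|\omega_k(T)-e^{-\gamma(s)T}\omega_k(0)|^2}{1-e^{-2\gamma(s)T}} .
\end{equation}
As $T\to\infty$ this tends to the value at $\omega(T)$ of
\[
V_0(\omega)=\sum_kW(s)e_k .
\]
When $h=\beta y$, the equation is also linear on a single shell, where $\beta$ only rotates the phases. Hence $V\le V_0$ for zonal trigonometric polynomials and, when $h=\beta y$, for fields in a single shell.

\section{A lower bound from the equilibrium theory}
\label{sec:lower}

The equilibrium quasi-potential is obtained by completing a square~\cite{BLZ,BCF}. Out of equilibrium the same computation gives an inequality.

\begin{theorem}\label{th:lower}
Let $\ell$ be an affine function with $0\le\ell(s)\le W(s)$ at every eigenvalue. Suppose that $h=\beta y$ or that $\ell$ is constant. Then $V(\omega)\ge\sum_k\ell(s)e_k$ for all $R$.

In particular $V\ge w_*E$ for every topography. Moreover $V=V_0$ at every zonal trigonometric polynomial whose shells all satisfy $\ell=W$.
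\end{theorem}

\begin{proof}
The advection term conserves $E$, and for $h=\beta y$ it also conserves $Z$. It therefore conserves $F=\sum\ell(s)e_k$, and along any path
\[
\frac{d\cA}{dt}-\frac{dF}{dt}
=\sum_k\frac{|f_k-C(s)\ell(s)\omega_k/s|^2}{2C(s)}
+2\sum_k\gamma(s)\ell(s)\Big(1-\frac{\ell(s)}{W(s)}\Big)e_k\ \ge0 .
\]
Integrate from rest, and use $W\ge w$ and $V\le V_0$.
\end{proof}

Thus, if $W$ is smallest at $s=m^2$, the zonal path to the jet $\sin my$ is optimal for every amplitude, Reynolds number and topography. We now turn to what happens when it is not.

\section{Construction of nonlinear transition paths}
\label{sec:paths}

From now on $h=\beta y$. We work inside one of four symmetry classes $X$, where $m$ and $j$ are positive integers.
\begin{itemize}
\item $X_1$, for $\beta=0$ and $\delta=1$: fields invariant under the quarter turn about the origin.
\item $X_2$, for $\beta=0$: fields odd in $x$ and in $y$, with period $2\pi/m$ in $y$.
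\item $X_3$, for any $\beta$: fields odd in $y$, with periods $2\pi\delta/j$ in $x$ and $2\pi/m$ in $y$.
\item $X_4$, for $\beta=0$: fields odd in $y$, with period $2\pi/m$ in $y$, and invariant under the half turn about $(\pi\delta/2,\pi/2m)$.
\end{itemize}
Each class is defined by symmetries of~\eqref{eq:model}. By uniqueness, a path stays in $X$ if its initial state and its force are in $X$. Projections on shells preserve each class, and the zonal average preserves $X_3$ and $X_4$. By the eigenvalues of $X$ we mean those of $-\Delta$ on $X$. They are all at least $1$.

For an eigenvalue $r$ of $X$, put
\[
M_r=rE-Z=M_r^<-M_r^>,\qquad
M_r^<=\sum_{s<r}(r-s)e_k,\qquad M_r^>=\sum_{s>r}(s-r)e_k .
\]
The advection term conserves $M_r$. Under a feedback $f_k=-\kappa_k(t)\omega_k$ we therefore have
\begin{align}
\frac{d\cA}{dt}&=\frac12\sum_k\kappa_k^2\,w(s)e_k,\label{eq:cost}\\
\dot M_r+2\gamma(r)M_r&=2\sum_k\big[\gamma(s)-\gamma(r)+\kappa_k\big](s-r)e_k .\label{eq:M}
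\end{align}
Neither identity contains $R$. Since $\gamma$ is increasing, any feedback with $\kappa_k(s-r)\ge0$ for all $k$ gives
\begin{equation}\label{eq:mono}
M_r(t)\ge e^{-2\gamma(r)t}M_r(0).
\end{equation}
A flow with $M_r>0$ has $Z/E<r$, so it can never return to the shell $r$ while~\eqref{eq:mono} holds.

\subsection{Passing a shell}

The next two lemmas move $M_r$ through zero at a small cost.

\begin{lemma}\label{le:open}
Let $r$ be an eigenvalue of $X$ other than the lowest, and let $\tau,\eta>0$. From any state in $X$ with $0\le M_r<\eta$ there is a path of duration at most $\tau$ that ends with $M_r=\eta$ and has action at most $2\kappa_0L\eta$. Here
\[
\kappa_0=\max\{2/\tau,\,2\gamma(r)\},\qquad L=\max_{s<r}\frac{w(s)}{r-s},
\]
the maximum being over eigenvalues of $X$. Along this path, \eqref{eq:mono} holds for every eigenvalue $r'\ge r$. If $X$ has only one eigenvalue $s_1$ below $r$, then $Z-s_1E$ does not increase.
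\end{lemma}

\begin{proof}
Amplify the shells below $r$ at a rate $\kappa\ge2\gamma(r)$. Since $M_r\le M_r^<$, identities~\eqref{eq:M} and~\eqref{eq:cost} give
\[
\dot M_r\ge\kappa M_r^<\ge\kappa M_r,\qquad
\frac{d\cA}{dt}\le\tfrac12\kappa^2LM_r^<\le\tfrac12\kappa L\dot M_r .
\]
Suppose first that $M_r>0$. For $i\ge1$, use $\kappa=2^i\kappa_0$ while $4^{-i}\eta\le M_r<4^{1-i}\eta$. Only finitely many steps occur. Their total duration is at most $(\ln4)/\kappa_0<\tau$, and their total action is at most $\frac32\kappa_0L\eta$.

If $M_r=0$, we first make it positive with an arbitrarily small time and action. When $M_r^<>0$, the same feedback does this. When $M_r^<=0$, the state lies in the shell $r$, and its unforced evolution $\omega^0(t)$ stays there. We then follow $\omega^0(t)+\zeta tg$ for a short time, where $g$ is a lowest eigenfunction of $X$. The required force is a trigonometric polynomial of size $O(\zeta)$. At fixed $R$, its action tends to zero with $\zeta$.

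The last two assertions hold for the feedback by~\eqref{eq:M}. They hold for $\omega^0+\zeta tg$ by inspection.
\end{proof}

\begin{lemma}\label{le:close}
Let $r$ be an eigenvalue of $X$ and let $\tau>0$. There is a constant $K$, independent of $R$, of $n$ and of the values of $C$ at $s\le r$, with the following property. From any state in $X$ with $M_r=-\epsilon<0$ there is a path of duration at most $\tau$ and action at most $K\epsilon$ that ends with $M_r=0$.

If $r$ is the lowest eigenvalue of $X$, the final state lies in the shell $r$, and its energy is at least $e^{-2\gamma(r)\tau}E(0)-K\epsilon$.
\end{lemma}

\begin{proof}
Let $n_1\le n$ be the least integer above $p$. For $i\ge1$ put $\Lambda_i=2^i\max(\Lambda,r)$ and $\kappa_i=2^{in_1}-1$. Choose times $\tau_i$ proportional to $2^{-i(n_1-p)/2}$, with sum $\tau$. In step $i$ we damp the shells $r<s\le\Lambda_i$ at rate $\kappa_i$ for a time $\tau_i$. We stop as soon as $M_r=0$.

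The shells above $\Lambda_i$ satisfy $\gamma(s)-\gamma(r)\ge\kappa_i$. So while $M_r<0$,
\[
\dot M_r\ge2\kappa_iM_r^>\ge2\kappa_i|M_r|,\qquad
\frac{d\cA}{dt}\le\tfrac14\kappa_iL_i\dot M_r,\qquad
L_i=\max_{r<s\le\Lambda_i}\frac{w(s)}{s-r}.
\]
The total action is therefore at most
\[
\frac\epsilon4\sum_{i\ge1}\kappa_iL_i\exp\Big(-2\sum_{i'<i}\kappa_{i'}\tau_{i'}\Big).
\]
By the assumption on $C$, we have $\ln L_i\le O(2^{ip})$. The product $\kappa_i\tau_i$ grows like $2^{i(n_1+p)/2}$, which is faster, so the series converges. If the process does not stop, the force still has finite action. The path is then continuous up to time $\tau$, where $M_r=0$.

Now let $r$ be the lowest eigenvalue and $r'$ the next one. Then $M_r=-M_r^>$, so the final state lies in the shell $r$. Also $\dot M_r=2\sum(\gamma(s)+\kappa_k)(s-r)e_k$. Hence dissipation and feedback together remove an energy of at most $\epsilon/(r'-r)$ from the shells above $r$. This gives the bound on the final energy.
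\end{proof}

\subsection{Fast relaxation}

Let $\cS_u$ be the set of fields in $X$ whose wave vectors satisfy $|k|^2\le u$ and lie either on one circle centred at the origin or on one line through it. This is a finite union of subspaces.

The next lemma is Theorem~5.1 of~\cite{EHS}, where it is stated for the square and $\beta=0$. We reproduce their argument to show that it applies to any rectangle and any $\beta$.

\begin{lemma}\label{le:rigid}
A solution in $X$ of $\partial_t\omega+\bv\cdot\nabla\omega+\beta\partial_x\psi=0$ whose wave vectors satisfy $|k|^2\le u$ throughout a time interval belongs to $\cS_u$ throughout that interval.
\end{lemma}

\begin{proof}
The set $S$ of wave vectors of $\omega(t)$ is locally constant on an open dense set of times. Since $\cS_u$ is closed, it suffices to consider these times. At such a time all wave vectors of $\bv\cdot\nabla\omega$ lie in $S$. For any $\varrho$, put $\chi=\omega+\varrho^2\psi$. This removes from $\omega$ exactly the modes with $|k|=\varrho$, and $\bv\cdot\nabla\omega=\bv\cdot\nabla\chi$. The coefficient of this field at $k$ is a constant multiple of
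\[
\sum_{k'+k''=k}(k'\times k'')\,\psi_{k'}\chi_{k''}.
\]

Suppose that $S$ is not on a line through the origin. Since $S=-S$, its convex hull $P$ is a polygon with the origin in its interior. Take an edge $[k_1,k_2]$ and $\varrho=|k_1|$. If $\chi$ has wave vectors on this edge, let $k_3$ be the one nearest to $k_1$. The sum at $k_1+k_3$ then has exactly one non-zero term. This is impossible, because $k_1+k_3\notin P$. So all points of $S$ on the edge have modulus $|k_1|$. Going round $P$, we find that $S\cap\partial P$ consists of the vertices, and that these have a common modulus $\varrho$.

For this $\varrho$, suppose that $\chi\neq0$. Let $\lambda\in(0,1)$ be the least number such that $\lambda P$ contains the wave vectors of $\chi$. One of them, $k_3$, lies on an edge $\lambda[k_1,k_2]$ of $\lambda P$. Exchanging $k_1$ and $k_2$ if necessary, we have $k_1\times k_3\ne0$. A non-zero term in the sum at $k_1+k_3$ requires $k'\in\{k_1,k_2\}$ and $k''\in\lambda[k_1,k_2]$. The choice $k'=k_2$ gives $|k_3-k''|=|k_2-k_1|$, which exceeds the length of $\lambda[k_1,k_2]$. So again there is exactly one non-zero term, at a point outside $P$. This contradiction shows that $\chi=0$.
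\end{proof}

Write $\Pi_{>u}$ for the projection on the shells above $u$.

\begin{lemma}\label{le:relax}
Given $u$, $B$ and $\epsilon>0$, there is a constant $K$, independent of $\gamma$, with the following property. For any $\gamma$, $F$ and $T$, and for all sufficiently large $R$, every path in $X$ with $\|\omega\|\le B$ and $\|f\|\le F$ on $[0,T]$ satisfies
\[
\int_0^T\dist(\omega,\cS_u)^2\,dt\le\epsilon T+K\int_0^T\|\Pi_{>u}\omega\|^2\,dt .
\]
\end{lemma}

\begin{proof}
In the fast time $t'=Rt$ the equation reads
\[
\partial_{t'}\omega+\bv\cdot\nabla\omega+\beta\partial_x\psi=g,\qquad |g_k|\le\frac{F+\gamma(s)B}{R}.
\]
We claim that there is a $K$ such that
\begin{equation}\label{eq:unit}
\int_0^1\dist(\omega,\cS_u)^2\,dt'\le\frac\epsilon2+K\int_0^1\|\Pi_{>u}\omega\|^2\,dt'
\end{equation}
whenever $\|\omega\|\le B$, and $|g_k|\le1/K$ for $|k|^2\le K$.

Otherwise there are solutions $\omega_i$ that violate~\eqref{eq:unit} with $K_i\to\infty$. The left side is at most $B^2$, so $\Pi_{>u}\omega_i\to0$ in $L^2$ of space and time. Each Fourier coefficient of $\bv\cdot\nabla\omega$ is a continuous quadratic form on $L^2$. The finitely many remaining modes are therefore uniformly Lipschitz in $t'$, and a subsequence of $\omega_i$ converges in $L^2$ of space and time. We can pass to the limit in the equation for every Fourier coefficient. The limit satisfies the hypotheses of Lemma~\ref{le:rigid}, so the left side of~\eqref{eq:unit} tends to zero. This is a contradiction.

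For large $R$, the claim applies on each interval of length $1/R$ in $[0,T]$. We sum over these intervals. The leftover interval contributes at most $B^2/R\le\epsilon T/2$.
\end{proof}

The enstrophy balance bounds $\int_0^T\sum\gamma(s)|\omega_k|^2dt$ by $B^2/2+TFB$. As $n\to\infty$, $\gamma$ diverges uniformly on the eigenvalues above $\Lambda$. So for fixed $B$, $F$ and $T$,
\begin{equation}\label{eq:relax}
\Lim\ \sup\int_0^T\dist(\omega,\cS_\Lambda)^2\,dt=0,
\end{equation}
where the supremum is over the paths considered in Lemma~\ref{le:relax}.

\subsection{An inverse cascade at vanishing cost}

In $X_1$ and $X_2$, no non-zero field has all its wave vectors on a line through the origin. Every element of $\cS_\Lambda$ therefore lies in a single shell.

\begin{proposition}\label{pr:cascade}
Let $X$ be $X_1$ or $X_2$, and let $\epsilon>0$. Take a field of $X$ in a shell $s_0<\Lambda$, with energy $E_0$. For $n\ge n_0$ and $R\ge R_0(n)$, there is a path of action at most $\epsilon$ from this field to a field in the lowest shell of $X$ with energy at least $(1-s_0/\Lambda)E_0-\epsilon$.
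\end{proposition}

\begin{proof}
Let $N$ be the number of eigenvalues of $X$ up to $s_0$, and let $0<\tau\le1/2$. The path will have at most $3N$ pieces, each with duration and action at most $\tau$. In this proof $K$ denotes constants independent of $\tau$, $n$ and $R$.

We first bound any such path. The Cauchy-Schwarz inequality gives $\int\|f\|\,dt\le K\tau$. The enstrophy balance then gives
\[
Z(t)+2\int_0^t\sum_k\gamma(s)\,s\,e_k\,dt\le s_0E_0+K\tau .
\]
In particular $\|\omega\|\le K$. The shells above $\Lambda$ dissipate an energy of at most $(s_0E_0+K\tau)/\Lambda$. The other shells have $\gamma\le2$ and dissipate at most $K\tau$. The work of the force is at most $K\tau$ in absolute value. Hence the energy stays above $(1-s_0/\Lambda)E_0-K\tau$.

Choose $\eta$ so that Lemma~\ref{le:open} costs at most $\tau$ for each eigenvalue $r\le s_0$ other than the lowest. Then choose $\epsilon_1$ small in terms of $\eta$ and $\tau$. Suppose that the current state has $M_r\ge0$, where $r\le s_0$ is not the lowest eigenvalue. This is the case initially with $r=s_0$, unless there is nothing to prove. We add three pieces.
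\begin{enumerate}
\item Use Lemma~\ref{le:open}, if necessary, to reach $M_r\ge\eta$.
\item Switch off the force. By~\eqref{eq:relax}, for large $n$ and $R$ the flow comes within $\epsilon_1$ of some $\bar\omega\in\cS_\Lambda$ before time $\tau$. Stop there. By~\eqref{eq:mono}, $M_r(\bar\omega)\ge e^{-2}\eta-K\epsilon_1>0$. So $\bar\omega$ lies in a shell $r'<r$, and the flow has $M_{r'}\ge-K\epsilon_1$.
\item Use Lemma~\ref{le:close}, if necessary, to reach $M_{r'}\ge0$. For small $\epsilon_1$ this costs at most $\tau$.
\end{enumerate}
After fewer than $N$ rounds we have $M_r\ge0$ for the lowest eigenvalue $r$, so the state lies in that shell. Taking $\tau$ small proves the claim.
\end{proof}

\subsection{Conversion of a wave into a jet}

We now take one of
\[
(X,r,\mu)=(X_3,\ m^2+j^2/\delta^2,\ 2),\qquad (X,r,\mu)=(X_4,\ m^2+1/\delta^2,\ 3).
\]
In both cases the non-zonal modes of $X$ have $s\ge r$. Its zonal modes are $\sin my$ and harmonics $\sin lmy$ with $l\ge\mu$. Assume that $r<\mu^2m^2<\Lambda$, and put
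\begin{equation}\label{eq:theta}
\theta=\frac{r-m^2}{(\mu^2-1)m^2}\in(0,1),\qquad
w_H=\max\{w(l^2m^2):\ l\ge\mu,\ l^2m^2\le\Lambda\}.
\end{equation}

Every element of $\cS_\Lambda$ with $M_r>0$ is zonal. Indeed, if it lies in one shell, that shell is below $r$. If its wave vectors lie on a line, then oddness in $y$ forces that line to be $k_x=0$.

\begin{proposition}\label{pr:convert}
Take a field of $X$ in the shell $r$, with energy $E_0>0$, and let $\epsilon>0$. For $n\ge n_0$ and $R\ge R_0(n)$, the following paths from this field exist.

(a) A path of action at most $\epsilon$ to a field in which the mode $\sin my$ has energy at least $(1-\theta)E_0-\epsilon$.

(b) For a given $\rho\in(0,1)$, a path to a multiple of $\sin my$ with energy $\bar E=E_0/\rho$, whose action is at most
\[
\bar E\Big[w(m^2)\big(1-(1-\theta)\rho\big)+\theta w_H\frac{\rho^2}{1-\rho}\Big]+\epsilon .
\]
\end{proposition}

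\begin{proof}
Let $\Pi_1$ be the projection on $\sin my$, and $\Pi_H$ the projection on the zonal harmonics with $s\le\Lambda$. Let $E_1$ be the energy of $\Pi_1\omega$, and put
\[
D=Z-m^2E,\qquad G=\frac{M_{\mu^2m^2}}{(\mu^2-1)m^2},\qquad
\xi=\|\omega-\Pi_1\omega-\Pi_H\omega\|^2 .
\]
The weight of $e_k$ in $G$ is at most $1$, and is non-positive on the harmonics. Hence $G\le E$ and $G\le E_1+\xi/2$. Initially $D=D_0:=(r-m^2)E_0$ and $G=(1-\theta)E_0$.

\emph{Leaving the shell.} Apply Lemma~\ref{le:open} with a small $\tau$ and with $\eta=\tau^2$. The action is $O(\tau)$. We reset the clock at the end, where
\[
M_r=\eta,\qquad D\le D_0,\qquad G\ge e^{-4\tau}(1-\theta)E_0,\qquad
E=\frac{M_r+D}{r-m^2}\le E_0+O(\tau).
\]

\emph{The flow stays nearly zonal.} On an interval $[0,T']$ we use a force
\[
f=\lambda\Pi_1\omega-\kappa(t)\Pi_H\omega,
\]
where $\lambda\in\{0,2\}$, and $\kappa\ge0$ is bounded and independent of $n$ and $R$. Then $\dot Z\le4Z$, and~\eqref{eq:mono} gives $M_r\ge\eta e^{-4T'}$. So whenever $\dist(\omega,\cS_\Lambda)$ is below a fixed threshold, the nearest point of $\cS_\Lambda$ is zonal, and $\xi\le\dist(\omega,\cS_\Lambda)^2$. Above the threshold the same inequality holds with a constant factor, because $\xi$ is bounded. By~\eqref{eq:relax},
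\begin{equation}\label{eq:xi}
\int_0^{T'}\xi\,dt=o(1).
\end{equation}
Here and below $o(1)$ refers to the limit $R\to\infty$ followed by $n\to\infty$, at fixed $\tau$ and $T'$.

For (a), take $f=0$ and $T'=\tau$. At some time $\xi=o(1)$, and then
\[
E_1\ge G-\xi/2\ge e^{-8\tau}(1-\theta)E_0-o(1).
\]

For (b), define $T$ by $e^{2T}=1/\rho$. Take $\lambda=2$, $\kappa=\coth(T-t)-1$ and $T'<T$. We estimate the two parts of the action separately.

\emph{The harmonics.} They contribute at least $D-\xi/2$ to $D$. Hence $\dot D\le-2(1+\kappa)D+\kappa\xi$, and~\eqref{eq:xi} gives
\begin{equation}\label{eq:D}
D(t)\le D_0\,\frac{\sinh^2(T-t)}{\sinh^2T}+o(1).
\end{equation}
By~\eqref{eq:cost}, the action spent on the harmonics is at most
\[
\frac{w_H}{2(\mu^2-1)m^2}\int_0^{T'}\kappa^2D\,dt
\le\frac{w_HD_0}{(\mu^2-1)m^2\,(e^{2T}-1)}+o(1)
=\theta w_H\bar E\,\frac{\rho^2}{1-\rho}+o(1).
\]
We have used $\kappa\sinh(T-t)=e^{-(T-t)}$.

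\emph{The jet.} Put $\bar\gamma=\gamma(\mu^2m^2)=1+o(1)$. By~\eqref{eq:M},
\[
\dot G\ge-2\bar\gamma G+4E_1\ge(4-2\bar\gamma)E_1-\bar\gamma\xi .
\]
The action spent on the jet is therefore
\[
w(m^2)\int_0^{T'}2E_1\,dt\le w(m^2)\big[E(T')-(1-\theta)E_0\big]+O(\tau)+o(1).
\]
Also $\dot E\le2E$, so $E(T')\le\bar E+O(\tau)$. The energy $E(T')$ is bounded below because $G$ is.

\emph{Reaching the target.} By~\eqref{eq:D}, we can choose $T'$ so close to $T$ that Lemma~\ref{le:close}, applied to the eigenvalue $m^2$ with duration $\tau$, costs $O(\tau)$. It ends at a multiple of $\sin my$ with energy $E_2\ge E(T')-O(\tau)$. If $E_2>\bar E$, we let the jet decay to energy $\bar E$. Otherwise we amplify it with $f=2\gamma(m^2)\omega$, at a cost $W(m^2)(\bar E-E_2)$.

In both cases, this last step and the action spent on the jet add up to at most $w(m^2)[\bar E-(1-\theta)E_0]+O(\tau)+o(1)$. Taking $\tau$ small proves (b).
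\end{proof}

\section{The most probable rare transitions}
\label{sec:results}

We begin with the dipole, where the answer is exact on a fixed domain. We then treat jets, ordinary viscosity, and finally general zonal end points.

\subsection{The vortex dipole}

\begin{theorem}\label{th:dipole}
Let $\delta=1$ and $\beta=0$. Let $s_*$ be an eigenvalue with $w(s_*)=w_*$, and let $\Lambda>s_*$. The dipole $\omega_d\propto\cos x+\cos y$ of energy $E$ satisfies $V(\omega_d)\ge w_*E$ and
\[
\Lim V(\omega_d)\le\frac{w_*E}{1-s_*/\Lambda}.
\]
In particular $V(\omega_d)\to w_*E$ as $R\to\infty$, $n\to\infty$ and $\Lambda\to\infty$, in this order. The linear path inside the lowest shell is optimal for all $R$, $n$ and $\Lambda$ if and only if $w(1)=w_*$.
\end{theorem}

\begin{proof}
The lower bound is Theorem~\ref{th:lower}. Every shell contains a non-zero field of $X_1$, namely $\cos k\cdot{\bf r}+\cos k^\perp\cdot{\bf r}$. Build such a field in the shell $s_*$, with energy $E_0$ slightly above $E/(1-s_*/\Lambda)$. This costs arbitrarily little more than $W(s_*)E_0$, and $W(s_*)\to w_*$ as $n\to\infty$. Proposition~\ref{pr:cascade} takes it to a multiple of $\cos x+\cos y$ with energy at least $E$. Free decay then adjusts the energy, and a translation of the whole path adjusts the sign.

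If $w(1)=w_*$, then $W$ is smallest at $s=1$, and Theorem~\ref{th:lower} gives $V(\omega_d)=W(1)E$. If $w(1)>w_*$, the upper bound is below $w(1)E\le V_0(\omega_d)$ for large $\Lambda$.
\end{proof}

\subsection{Zonal jets}

Let $J\propto\sin my$ be the jet of energy $E$. We also consider the event that the zonal component of wavenumber $m$ has energy at least $E$, whatever the rest of the flow. Let $U(E)$ be the infimum of $V$ over this event. Among zonal paths, both $J$ and this event cost $W(m^2)E$. By Theorem~\ref{th:lower},
\[
w_*E\le U(E)\le V(J)\le W(m^2)E .
\]

\begin{theorem}\label{th:jet}
Define $\theta$ and $\hat w$ in one of the following two ways, and assume that $\theta<1$.

(A) Let $\beta$ be arbitrary and $\Lambda>4m^2$. For an integer $j\ge1$, put
\[
\theta=\frac{j^2}{3m^2\delta^2},\qquad \hat w=w(m^2+j^2/\delta^2).
\]

(B) Let $\beta=0$ and $\Lambda>9m^2$. For integers $j,l\ge1$ with $s_0=j^2/\delta^2+l^2m^2<\Lambda$, put
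\[
\theta=\frac1{8m^2\delta^2},\qquad \hat w=\frac{w(s_0)}{1-s_0/\Lambda}.
\]

Then
\begin{equation}\label{eq:U}
\Lim U(E)\le\frac{\hat wE}{1-\theta}.
\end{equation}
Let $a=(1-\theta)w(m^2)-\hat w$ and $b=\theta w_H$, where $w_H$ is given by~\eqref{eq:theta} with $\mu=2$ in case (A) and $\mu=3$ in case (B). If $a>0$, then
\begin{equation}\label{eq:V}
\Lim V(J)\le\Big[w(m^2)-\big(\sqrt{a+b}-\sqrt b\big)^2\Big]E .
\end{equation}
So if $a>0$, the zonal path to $J$ is not optimal for $n\ge n_0$ and $R\ge R_0(n)$.
\end{theorem}

\begin{proof}
We first reach a starting field for Proposition~\ref{pr:convert}, with any prescribed energy $E_0$, at a limiting cost of at most $\hat wE_0$. In case (A), we build a Rossby wave of $X_3$ in the shell $m^2+j^2/\delta^2$ along the linear path. In case (B), we build the field $\sin(jx/\delta)\sin lmy$ of $X_2$ and apply Proposition~\ref{pr:cascade}. This gives a multiple of $\sin(x/\delta)\sin my$, which belongs to $X_4$, and free decay adjusts its energy.

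Proposition~\ref{pr:convert}(a), with $E_0$ slightly above $E/(1-\theta)$, gives~\eqref{eq:U}. Proposition~\ref{pr:convert}(b), with $E_0=\rho E$, gives
\[
\Lim\frac{V(J)}E\le w(m^2)-a\rho+\frac{b\rho^2}{1-\rho}.
\]
The sign of the jet does not matter, by translation invariance. The choice $1-\rho=\sqrt{b/(a+b)}$ gives~\eqref{eq:V}.
\end{proof}

On a long domain the upper and lower bounds meet.

\begin{corollary}\label{co:long}
Let $\beta=0$. Suppose that $C$ is continuous and that $w$ attains its minimum over $(0,\infty)$ at some $s_*\ge m^2$. Then $V(J)\ge w(s_*)E$ always, and
\[
\lim_{\Lambda\to\infty}\ \limsup_{\delta\to\infty}\ \Lim V(J)=w(s_*)E .
\]
In this limit the zonal path is optimal if and only if $w(m^2)=w(s_*)$.
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{th:lower}. Fix $\Lambda>\max(s_*,9m^2)$ and use case (B) with $l=1$. As $\delta\to\infty$, choose $j$ so that $s_0\to s_*$. Then $\theta\to0$, and $b\to0$ because $w_H$ does not depend on $\delta$. Put $w_\Lambda=w(s_*)/(1-s_*/\Lambda)$. If $w_\Lambda<w(m^2)$, the right side of~\eqref{eq:V} tends to $w_\Lambda E$. Otherwise the zonal path already gives a bound $w(m^2)E\le w_\Lambda E$. Now let $\Lambda\to\infty$.
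\end{proof}

\subsection{Ordinary viscosity}

A high order of hyperviscosity is needed above because it removes enstrophy at no cost. With any other dissipation, the force can do this work at a cost that does not depend on how strongly the jet is forced.

\begin{theorem}\label{th:visc}
Fix any $n>p$, $\Lambda>0$ and $\beta$, and let $3m^2\delta^2>1$. Keep the noise fixed on all shells except $s=m^2$. Then
\[
\lim_{C(m^2)\to0}\ \limsup_{R\to\infty}\ \frac{V(J)}{V_0(J)}=0 .
\]
\end{theorem}

\begin{proof}
Work in $X_3$ with $j=1$. Let $r=m^2+1/\delta^2<4m^2$, and let $r'$ be the next eigenvalue. The constants below do not depend on $R$ or $C(m^2)$.

Build a wave of energy $E_0$ in the shell $r$, at a cost of at most $W(r)E_0+1$. Apply Lemma~\ref{le:open} with $\tau=1$ and $\eta<1$. This costs at most $K\eta\,w(m^2)$, with $K$ independent of $\eta$. Since $Z-m^2E$ has not increased, the enstrophy is now at most a constant $Z_1$ that depends on $E_0$.

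Next, for a time of at most $1$, damp the shells $r<s\le\Lambda'$ at rate $\kappa$, where $\gamma(\Lambda')\ge\kappa$. Then $\dot Z\le-\kappa\|\Pi_{>r}\omega\|^2$. Hence $\int\|\Pi_{>r}\omega\|^2dt\le Z_1/\kappa$, and the action is bounded by a constant that depends on $\kappa$. By Lemma~\ref{le:relax} with $u=r$, if $\kappa$ and then $R$ are large, the flow comes as close to $\cS_r$ as we wish. Stop there. Since $M_r\ge\eta e^{-2\gamma(r)}$, the nearby element of $\cS_r$ is a multiple of $\sin my$. So $D=Z-m^2E$ is as small as we wish.

Inequality~\eqref{eq:mono} holds for $r'$ in both stages. At the stopping time the energy is therefore at least
\[
\frac{M_{r'}}{r'-m^2}\ge e^{-4\gamma(r')}\,\frac{r'-r}{r'-m^2}\,E_0 .
\]
Lemma~\ref{le:close}, with $\tau=1$, now leads to a multiple of $\sin my$. Its energy exceeds $E$ if $E_0$ was chosen as a suitable multiple of $E$, and we let it decay to energy $E$.

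We have shown that $\limsup_RV(J)\le K\eta\,w(m^2)+K'(\eta)$. Divide by $V_0(J)=\gamma(m^2)w(m^2)E$, let $w(m^2)\to\infty$, and then let $\eta\to0$.
\end{proof}

\subsection{A geophysical example: transitions between two zonal flows}

A gain for a single jet carries over to the problem of~\cite{LB}, in which both end points are general zonal flows.

\begin{corollary}\label{co:general}
Let $\beta=0$. Fix parameters for which $\limsup_{R\to\infty}V(J)<V_0(J)$, as provided by Theorem~\ref{th:jet} or~\ref{th:visc}. Let $\omega_i$ and $\omega_f$ be zonal trigonometric polynomials, and suppose that the lowest wavenumber in $\omega_f$ is $m$. Then for all large $R$ and all $T\ge T_0(R)$, no zonal path minimizes the action from $\omega_i$ to $\omega_f$ in time $T$.
\end{corollary}

\begin{proof}
By~\eqref{eq:scaling} and translation invariance, there is a $g>0$ such that every jet of wavenumber $m$ has $\limsup_RV\le(W(m^2)-g)E$. Let $J_f$ be the component of $\omega_f$ with wavenumber $m$, and $E_f$ its energy. Go from rest to $e^{-\gamma(m^2)t_1}J_f$, and then follow the zonal path to $\omega_f$ in time $t_1$. By~\eqref{eq:linear},
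\[
\limsup_{R\to\infty}V(\omega_f)\le V_0(\omega_f)-gE_f\,e^{-2\gamma(m^2)t_1}+O\big(e^{-2\gamma((m+1)^2)t_1}\big).
\]
Since $\gamma$ is strictly increasing, this is below $V_0(\omega_f)$ for large $t_1$. Hence $V(\omega_f)<V_0(\omega_f)$ for large $R$.

By~\eqref{eq:linear} again, $\omega_i$ can be brought to rest at a cost that vanishes as the duration grows, and waiting at rest is free. So the least action in time $T$ has upper limit at most $V(\omega_f)$ as $T\to\infty$. The least zonal action tends to $V_0(\omega_f)$.
\end{proof}

The example of~\cite{LB} has $\delta=1$, $C(s)\propto s^2e^{-2s/9}$, and a final state with lowest wavenumber $m=1$. Here $w(s)\propto e^{2s/9}/s$, so $w_*=w(5)$, and
\[
\frac{w(1)}{w(5)}=5e^{-8/9}\approx2.056,\qquad \frac{w(1)}{w(2)}=2e^{-2/9}\approx1.601 .
\]

In case (B), take $s_0=5$, with $\theta=1/8$. Then $a>0$ for every $\Lambda\ge12$. So for this noise and these end points, the zonal path is not a global minimizer once $n$, $R$ and $T$ are large. As $\Lambda\to\infty$, the limiting values of $U(E)/E$ lie between $w(5)$ and $\frac87w(5)$. The zonal path thus overestimates the exponent of this event by a factor between $1.79$ and $2.06$.

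In case (A), take $j=1$, with $\theta=1/3$. Then $a>0$ because $w(1)/w(2)>3/2$. So for every $\beta$ and every $\Lambda>4$, the zonal path to $\sin y$ is not optimal once $n$ and $R$ are large.

The computation in~\cite{LB} used $n=1$, $\alpha=0.1$ and a fixed duration, and it reported a local minimum. Our results do not contradict it. They show that the general prediction drawn from it is false.

\section{Conclusions}
\label{sec:concl}

Whether a large-scale flow is most probably created by direct forcing depends on the noise spectrum. Direct forcing is optimal when the flow occupies the cheapest shell. Otherwise, in the inertial limit with scale-selective dissipation, the noise can pay for the energy at the forcing scale and let the nonlinearity deliver it to the large scales. For the dipole on a square and for jets on a long rectangle, this route attains the lower bound of Theorem~\ref{th:lower} in the limit. The zonal path is a critical point for all parameters, so a minimization started from a zonal guess cannot be relied on to find this route.

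Several questions remain open. The thresholds $n_0$ and $R_0$ come from compactness and are not explicit. We construct paths whose action is asymptotically minimal, but we do not identify exact minimizers. For jets at a fixed aspect ratio, and for a fixed order of hyperviscosity, we have bounds but not the limiting constant. Our upper bounds require $h=\beta y$. Finally, all our statements concern the action, and hence the weak-noise regime. They do not describe the switches between turbulent attractors observed in~\cite{BRS,SRB}, where the noise is what sustains the jets.

\end{document}
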